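\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\ut}{\widetilde u}
\newcommand{\xt}{\widetilde x}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hamiltonian circle actions with $n+2$ fixed points]
{Hamiltonian circle actions with $n+2$ fixed points: a short proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Hamiltonian circle action with exactly $n+2$ fixed points on a
closed symplectic manifold $(M,\omega)$ of dimension $2n$. Hui Li showed that
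one particular weight detects the condition $c_1(M)=n[\omega]$, and that this
weight forces the integral cohomology ring, the total Chern class and all the
weights to be those of the oriented Grassmannian $\Gt_2(\R^{n+2})$. We give a
short proof of these results. The weights at all the fixed points are obtained
at once, from the vanishing of a single Laurent polynomial. The ring is then
read off from the volume and the signature.
\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian circle action on a closed symplectic manifold of dimension $2n$
cannot have fewer than $n+1$ fixed points. This paper concerns the next case,
which Hui Li \cite{L1} calls \emph{almost minimal}. Throughout, $(M,\omega)$
is a compact connected symplectic manifold of dimension $2n$, on which the
circle acts with moment map $\phi\colon M\to\R$ and with exactly $n+2$ fixed
points. The model is the Grassmannian $\Gt_2(\R^{n+2})$ of oriented planes, for
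even $n$; see Example~\ref{quadric}.

We will see in Lemma~\ref{order} that $n=2m$ is even, and that the fixed points
can be named $P_i$, with $i\in I=\{0,\dots,m,m',m+1,\dots,n\}$, so that their
levels $a_i=\phi(P_i)$ satisfy
\begin{equation}\label{levels}
a_0<a_1<\dots<a_m\le a_{m'}<a_{m+1}<\dots<a_n .
\end{equation}
Let $i\mapsto\bar\imath$ be the involution that reverses the list $I$. When
$n=2$, the subscript $n-1$ stands for $\bar 1=1'$.

The tangent space at a fixed point is a sum of $n$ characters of the circle.
Their exponents, counted with multiplicity, are the \emph{weights} at that
point. The results involve the following two conditions, the second only in
dimension four.
\begin{itemize}
\item[(W)] The numbers $a_{n-1}-a_0$ and $a_n-a_1$ are equal, and their common
value is a weight at some fixed point.
\item[(S)] The negative weights at $P_1$ and $P_{1'}$ are $a_0-a_1$ and
$a_0-a_{1'}$ respectively.
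\end{itemize}
We prove the two main theorems of \cite{L1}.

\begin{theorem}\label{equiv}
Suppose that $[\omega]$ is integral. Then all the differences $a_i-a_j$ are
integers. For $n>2$, the equality $c_1(M)=n[\omega]$ is equivalent to
\textup{(W)}. For $n=2$, it is equivalent to \textup{(W)} and \textup{(S)}
together.
\end{theorem}

\begin{theorem}\label{rigid}
The number $n$ is even and at least $2$. If $[\omega]$ is integral and
\textup{(W)} holds, then:
\begin{enumerate}
\item there is a ring isomorphism
$H^*(M;\Z)\cong H^*(\Gt_2(\R^{n+2});\Z)$;
\item this isomorphism takes $c(M)$ to $c(\Gt_2(\R^{n+2}))$;
\item the weights at the fixed points of $M$ are those of a standard circle
action on $\Gt_2(\R^{n+2})$, in the sense of Example~\ref{quadric}.
\end{enumerate}
\end{theorem}

Condition (S) spells out the suitable choice of $[\omega]$ that \cite{L1}
requires in dimension four; see Remark~\ref{suitable}. It is not needed in
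Theorem~\ref{rigid}.

As far as we know, the only earlier proof is the one in \cite{L1}. It first
shows that $a_n-a_0$ is not a weight, then finds the weights at $P_0$, $P_1$,
$P_{n-1}$, $P_n$ by a case analysis, and then reaches the other fixed points by
induction. These steps adapt a series of lemmas from \cite{L2}. The ring is
obtained by computing with a basis of equivariant cohomology.

Our route is as follows. For $n>2$, condition (W) gives $c_1(M)=k[\omega]$ with
$k\ge n$. The fixed point formula for the equivariant index, a standard tool
not used in \cite{L1}, then expresses the products $\prod_w(1-s^w)$, taken over
the weights at each fixed point, in terms of one Laurent polynomial $N$. The
weights are standard when $N=0$. If $N\ne0$, the expansion at an extremum of
$\phi$ shows that an extreme exponent of $N$ is one of the levels $a_j$, and
the expansion at $P_j$ gives a contradiction. No induction over the fixed
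points and no equivariant basis is needed.

The index method is Hattori's \cite{Ha}. Up to normalization, the quotients
$\psi_i$ of Section~\ref{sec:weights} and the interpolation formula
\eqref{psiN} come from his work, and the vanishing of the indices in
Lemma~\ref{twopoint} is the classical limit argument used in \cite{Ha,S}. In
\cite[Theorem 6.17]{Ha}, Hattori obtains the weights for almost complex
manifolds with $n+2$ fixed points, under further technical hypotheses (see the
discussion in \cite{L1}). The step we add is Lemma~\ref{Nzero}, which proves
$N=0$ in the Hamiltonian case with no further hypothesis. It rests on
Lemma~\ref{poly}, which we deduce from an inequality of Tolman \cite{T}, and
which is also an instance of Morse theory in equivariant $K$-theory \cite{GK}.
The congruence argument in Proposition~\ref{large}, the counting in
Lemma~\ref{order}, and the computation of $c(M)$ follow \cite{L1,L2}. For
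$n+1$ fixed points, Li \cite{L3} recently derived the ring from the volume and
Poincar\'e duality; we do the same outside the middle degree. For GKM torus
actions, Holmes \cite{Ho} characterizes the GKM graphs of quadrics by
Gromov--Witten theory.

Section~\ref{sec:basic} contains the model and the preliminaries.
Section~\ref{sec:c1} draws the first consequences of (W), and settles
dimension four. Section~\ref{sec:weights} finds all the weights and proves
Theorem~\ref{equiv}. Section~\ref{sec:ring} finds the ring and the Chern class
and proves Theorem~\ref{rigid}.

\section{The model and some basic facts}\label{sec:basic}

We begin with the model, then list the standard results we use, and then prove
three short lemmas.

\begin{example}\label{quadric}
Let $n=2m\ge2$. The Grassmannian $\Gt_2(\R^{n+2})$ is the quadric
\[
Z_0Z_{\bar0}+\dots+Z_mZ_{\bar m}=0
\]
in $\CP^{n+1}$, with homogeneous coordinates $Z_i$, $i\in I$. Choose numbers
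$b_i$, ordered as in \eqref{levels}, with $b_{\bar\imath}=-b_i$ and with
integer differences. The \emph{standard action} multiplies $Z_i$ by
$\lambda^{b_i}$. Its fixed points are the $n+2$ coordinate points $P_i$. The
Fubini--Study form in the hyperplane class has a moment map with value $b_i$ at
$P_i$, and the weights at $P_i$ are
\begin{equation}\label{std}
\{\,b_j-b_i\,\}_{j\ne i,\bar\imath}\,.
\end{equation}
This action comes from rotating $\R^{n+2}=\C^{m+1}$ with speeds
$b_0,\dots,b_m$. The speeds are either all in $\Z$ or all in $\frac12+\Z$. The
second case, which must be allowed, is the action with integer speeds $2b_i$
divided by its kernel $\{\pm1\}$.
\end{example}

Equivariant cohomology is taken with real coefficients, and $t$ is the usual
generator of $H^2_{S^1}(\mathrm{pt})$. Signs are chosen so that the weights at
the minimum of $\phi$ are positive. The following facts hold for every compact
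connected Hamiltonian $S^1$-manifold $M$ with isolated fixed points.

\begin{itemize}
\item[(F1)] \cite{K} The moment map is a Morse function whose critical points
are the fixed points. The index of a fixed point is twice its number of
negative weights. Hence $H^*(M;\Z)$ is free, with one generator for each fixed
point, in degree equal to its index. A class in $H^*_{S^1}(M)$ is determined by
its restrictions to the fixed points.

\item[(F2)] \cite{GGK} The class $[\omega]$ has an equivariant extension $\ut$
with $\ut|_P=-\phi(P)t$ at each fixed point $P$. If $[\omega]$ is integral and
$\phi$ is an integer at one fixed point, then the action lifts to the
prequantum line bundle $L$, with weight $-\phi(P)$ at each $P$. In particular,
the levels of the fixed points differ by integers.

\item[(F3)] \cite[Lemma 3.1]{T} The number of negative weights at a fixed point
$P$ is at most the number of fixed points $Q$ with $\phi(Q)<\phi(P)$. (The
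product of the classes $\ut+\phi(Q)t$ vanishes at these points but not at $P$,
so its degree is at least the index of $P$.)

\item[(F4)] \cite{AB,BV} For $\alpha\in H^*_{S^1}(M)$ we have
$\int_M\alpha=\sum_P\alpha|_P\big/\prod_w(wt)$, where $w$ runs over the weights
at $P$. The left side is zero if $\deg\alpha<\dim M$.

\item[(F5)] \cite{ASe,ASi} If an equivariant complex line bundle has weight
$\ell_P$ at each fixed point $P$, then $\sum_Ps^{\ell_P}\big/\prod_w(1-s^w)$ is
a Laurent polynomial in $s$. (It is the character of an equivariant index.)
\end{itemize}

\emph{Reversing the action} changes the signs of $\phi$ and of all the weights,
and exchanges the names $P_i$ and $P_{\bar\imath}$. Write $\Gamma_i$ for the
sum of the weights at $P_i$. If $c_1(M)=k[\omega]$, then $c_1^{S^1}(M)-k\ut$ is
a multiple of $t$, so
\begin{equation}\label{gamma}
\Gamma_i+ka_i\ \text{ does not depend on } i .
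\end{equation}

\begin{lemma}\label{order}
The number $n=2m$ is even and positive. The fixed points can be named so that
\eqref{levels} holds, $P_i$ has index $2i$ for $0\le i\le n$, and $P_{m'}$ has
index $n$. Thus $H^{2i}(M;\Z)$ has rank two for $i=m$ and rank one for the
other $i$ with $0\le i\le n$.
\end{lemma}

\begin{proof}
Since $M$ is not a point, $n>0$. The powers of $[\omega]$ show that each of the
$n+1$ even Betti numbers is positive. They add up to $n+2$, so exactly one of
them is $2$. By Poincar\'e duality it is the middle one, so $n=2m$.

List the fixed points by increasing level, in positions $0,\dots,n+1$. By (F3)
for the action and its reverse, a point of index $2\lambda$ has at least
$\lambda$ fixed points strictly below it and at least $n-\lambda$ strictly
above it. So its position is $\lambda$ or $\lambda+1$. The indices below $n$
occur only once each. It follows successively for $i=0,\dots,m$ that the point
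in position $i$ has index $2i$, and so lies strictly above its $i$
predecessors. Reversing the action gives the upper half of the list.
\end{proof}

For $d\ge1$, let $M^{\Z_d}$ be the set of points fixed by $\Z_d\subset S^1$.
Each of its components is a compact Hamiltonian $S^1$-manifold. At a fixed
point, the weights of the component are the weights of $M$ that are divisible
by $d$.

\begin{lemma}\label{iso}
Suppose that $[\omega]$ is integral.
\begin{enumerate}
\item If $P_i$ and $P_j$ lie in the same component of $M^{\Z_d}$, then $d$
divides $a_i-a_j$, and the weights at $P_i$ and $P_j$ can be matched in pairs
congruent modulo $d$.
\item If $w$ is a weight at $P_i$, then the component of $M^{\Z_{|w|}}$ through
$P_i$ contains a point $P_j$ such that $(a_j-a_i)/w$ is a positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The representations of $\Z_d$ on the fibers of $L$ and of $TM$ are constant, up
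to isomorphism, along a component. This gives (1). For (2), take the maximum of
$\phi$ on the component if $w>0$, and the minimum if $w<0$.
\end{proof}

\begin{lemma}\label{poly}
Suppose that $[\omega]$ is integral. For each $i\in I$, with $w$ running over
the weights at $P_i$, the quotients
\[
B_i(s)=\frac{\prod_{a_j<a_i}(1-s^{a_i-a_j})}{\prod_{w<0}(1-s^{-w})},
\qquad
C_i(s)=\frac{\prod_{a_j>a_i}(1-s^{a_j-a_i})}{\prod_{w>0}(1-s^{w})}
\]
are polynomials in $s$ with constant term $1$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $d$-th root of unity, and let $Z$ be the component
of $M^{\Z_d}$ through $P_i$. The denominator of $B_i$ vanishes at $\zeta$ to
order equal to the number of negative weights of $Z$ at $P_i$. By (F3) applied
to $Z$, there are at least that many fixed points of $Z$ below $P_i$. By
Lemma~\ref{iso}(1), each of them contributes to the numerator a factor that
vanishes at $\zeta$. So $B_i$ has no poles, and clearly $B_i(0)=1$. For $C_i$,
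reverse the action.
\end{proof}

We will also use the following remark. If the integers $\mu_1,\mu_2,\dots$ are
almost all zero, and $\mu_r$ is the first nonzero one, then
\begin{equation}\label{first}
\prod_{l\ge1}(1-s^l)^{\mu_l}=1-\mu_rs^r+\text{higher terms}.
\end{equation}
In particular, such a product determines its exponents $\mu_l$.

Finally, we call $M$ \textbf{standard}, with class $x\in H^2(M;\Z)$, if there
are numbers $b_i$ as in Example~\ref{quadric} such that the weights at each
$P_i$ are \eqref{std}, and $x$ has an equivariant extension $\xt$ with
$\xt|_{P_i}=-b_it$ for all $i$. The quadric is standard, with the hyperplane
class.

\section{From the given weight to the first Chern class}\label{sec:c1}

Throughout this section $[\omega]$ is integral and (W) holds. Put
\[
W=a_{n-1}-a_0=a_n-a_1,\qquad g=a_1-a_0=a_n-a_{n-1}.
\]
Then $0<g\le W$, with equality only if $n=2$ and $a_1=a_{1'}$. By (W), the set
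$M^{\Z_W}$ has a component $Z$ of positive dimension, and this is all we use.
The function $\phi$ varies on $Z$ by a positive multiple of $W$. Since
$a_{n-1}-a_1<W$, the component $Z$ contains $P_0$ or $P_n$. The two
propositions below are unchanged when the action is reversed, so we assume that
$P_0\in Z$. If $g<W$, then $a_n-a_0=W+g$ is not a multiple of $W$, so
\begin{equation}\label{top}
\text{the maximum of $\phi|_Z$ is at $P_{n-1}$ whenever $g<W$.}
\end{equation}

\begin{proposition}\label{large}
If $n>2$, then $c_1(M)=k[\omega]$ for an integer $k\ge n$.
\end{proposition}

\begin{proof}
Since $H^2(M;\R)$ has dimension one, $c_1(M)=k[\omega]$ for some real $k$. By
\eqref{gamma}, $kW=\Gamma_0-\Gamma_{n-1}$. By \eqref{top} and
Lemma~\ref{iso}(1), we can match each weight $u>0$ at $P_0$ with a weight $v$
at $P_{n-1}$ so that $W$ divides $u-v$. Thus $k=\sum(u-v)/W$ is a sum of $n$
integers.

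The only positive weight at $P_{n-1}$ is at most $g<W$, by Lemma~\ref{iso}(2),
so it contributes at least $0$. Each of the $n-1$ negative weights contributes
at least $1$. Since $\dim Z>0$, one of the weights $v$ is a multiple of $W$.
This weight must be negative, and it contributes at least $2$. Hence $k\ge n$.
\end{proof}

In dimension four, $c_1(M)$ need not be a multiple of $[\omega]$, and we find
the weights directly.

\begin{proposition}\label{four}
Let $n=2$. After possibly exchanging the names $P_1$ and $P_{1'}$ when
$a_1=a_{1'}$, the weights at $P_0,P_1,P_{1'},P_2$ are
\[
\{W,q\},\quad\{W,-q\},\quad\{-W,q\},\quad\{-W,-q\}
\]
for a positive divisor $q$ of $g$. Moreover, $M$ is standard, and its class is
$[\omega]$ if $q=g$.
\end{proposition}

\begin{proof}
Let $p$ and $q$ be the weights at $P_0$, where $W$ divides $p$. Let $P$ be
either point of index two, with weights $-\alpha<0<\beta$. By
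Lemma~\ref{iso}(2), $\alpha,\beta\le W$. Suppose for the moment that $q<W$, so
that $Z$ is a sphere. There are two cases.

(a) $P\in Z$. Then $P$ is the maximum of $Z$, so $\alpha=W$. Also
$\beta\equiv q \pmod W$, so $\beta=q$.

(b) $P\notin Z$. By \eqref{top}, $P$ is on the level $a_1$. So the component
$Y$ of $M^{\Z_\alpha}$ through $P$ contains $P_0$. If $\alpha$ did not divide
$q$, then $Y$ would be a surface with weight $p$ at $P_0$. It would be fixed by
$\Z_W$ and so lie in $Z$, which is false. Hence $\alpha$ divides $q$.

It follows, whether or not $q<W$, that $\min(\alpha,\beta)\le\min(q,W)$. Thus
\[
\alpha\beta\le W\min(q,W)\le pq
\]
at both points of index two. On the other hand, (F4) for $\ut+a_2t$ gives
\[
\frac{W+g}{pq}=\frac{W}{\alpha_1\beta_1}+\frac{g}{\alpha_{1'}\beta_{1'}},
\]
where the subscripts name the two points. So all these inequalities are
equalities: $p=W$, $q\le W$, and $\{\alpha,\beta\}=\{q,W\}$ at both points.

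If $q=W$, this gives the stated weights at $P_1$ and $P_{1'}$. Let $q<W$. The
sphere $Z$ has only two fixed points, so some point of index two is in case
(b). Its weights are $\{W,-q\}$. By Lemma~\ref{iso}(2), its component of
$M^{\Z_W}$ contains $P_2$, so $P_2\notin Z$. The other point of index two is
therefore in case (a). It has weights $\{-W,q\}$ and level $a_0+W$, and we name
it $P_{1'}$.

In both situations, $q$ divides $g$, by Lemma~\ref{iso}(2) at $P_1$. Applying
(F4) to $1$ and to $c_1^{S^1}(M)$, we find that the weights at $P_2$ have
product $Wq$ and sum $-W-q$. So they are $\{-W,-q\}$. The four sets of weights
are those in \eqref{std} for
\[
(b_0,b_1,b_{1'},b_2)=\tfrac12\,(-W-q,\,-W+q,\,W-q,\,W+q).
\]

It remains to find the class $x$. If $q=g$, then $b_i-a_i$ is constant, and we
take $x=[\omega]$. Otherwise $q<g\le W$, and $Z$ is a sphere through $P_0$ and
$P_{1'}$. Its equivariant Poincar\'e dual $\widetilde y$ restricts to $qt$ at
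these two points, and to $0$ at $P_1$ and $P_2$. The class
$\ut+a_0t+(g/q-1)(qt-\widetilde y)$ restricts to $0,\,-qt,\,-Wt,\,-(W+q)t$ at
the four points. Subtracting $b_0t$, we get the required extension of the
integral class $x=[\omega]-(g/q-1)\,\mathrm{PD}[Z]$.
\end{proof}

\begin{remark}\label{suitable}
The gradient sphere from $P_1$ down to $P_0$ has area $g/q$, and the one from
$P_{1'}$ has area $1$. So (S) says that the first sphere also has area $1$,
which is the assumption made in \cite[Section 3]{L1}. It cannot be dropped from
Theorem~\ref{equiv}. Take $S^2\times S^2$ with areas $1$ and $r\in\Z_{>0}$,
rotated with speeds $W$ and $q$, where $W\ge rq$. Then (W) holds, but
$c_1=2[\omega]$ only for $r=1$.
\end{remark}

\section{From the first Chern class to all the weights --- proof of
Theorem~\ref{equiv}}\label{sec:weights}

This section contains the main step.

\begin{proposition}\label{main}
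Suppose that $[\omega]$ is integral and that $c_1(M)=k[\omega]$ for an integer
$k\ge n$. Then $k=n$, and $M$ is standard with class $[\omega]$. The numbers
$b_i$ are the $a_i$, up to a common additive constant.
\end{proposition}

We keep these hypotheses until the proposition is proved. By \eqref{gamma}, we
can add a constant to $\phi$ so that $\Gamma_i=-ka_i$ for all $i$. The $a_i$
may now be fractions, so we let $s$ be a positive real variable and allow
rational exponents in Laurent polynomials. Put $\eps=1$ if $k=n$, and $\eps=0$
if $k>n$. With $w$ running over the weights at $P_i$, put
\[
A=\sum_{j\in I}a_j,\qquad E_i(s)=\prod_w(1-s^w),\qquad
\psi_i(s)=\frac{s^{a_i}}{E_i(s)}\prod_{j\ne i}(1-s^{a_j-a_i}).
\]
If $P_i$ shares its level with another fixed point, then $\psi_i=0$. Otherwise,
in the notation of Lemma~\ref{poly},
\begin{equation}\label{psiBC}
\psi_i(s)=s^{a_i}B_i(1/s)\,C_i(s).
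\end{equation}

\begin{lemma}\label{twopoint}
For $i\ne j$, let $\theta_{ij}=E_i^{-1}\prod_{p\ne i,j}(1-s^{a_p-a_i})$. Then
\begin{equation}\label{theta}
\theta_{ij}+\theta_{ji}=1+\eps s^{A-a_i-a_j}.
\end{equation}
Consequently there is one Laurent polynomial $N$ such that
\begin{equation}\label{psiN}
\psi_i=s^{a_i}-\eps s^{A-a_i}+N\qquad\text{for all } i\in I.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $l$ with $0\le l\le k$, put $\chi_l=\sum_p s^{-la_p}/E_p$. By
(F2) and (F5), this is a Laurent polynomial. Let $\Gamma_p^+$ and $-\Gamma_p^-$
be the sums of the positive and of the negative weights at $P_p$, so that
$-ka_p=\Gamma_p^+-\Gamma_p^-$. With $\tau=l/k$, the term $s^{-la_p}/E_p$ is
asymptotic to
\[
\pm s^{(1-\tau)\Gamma_p^-+\tau\Gamma_p^+}\ \text{ as } s\to0,
\qquad
\pm s^{-(1-\tau)\Gamma_p^+-\tau\Gamma_p^-}\ \text{ as } s\to\infty .
\]
So $\chi_l$ is bounded, and hence constant. As $s\to0$, a term has a nonzero
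limit only when $(l,p)=(0,0)$ or $(k,n)$, and these limits are $1$ and
$(-1)^n=1$. Therefore $\chi_0=\chi_k=1$, and $\chi_l=0$ for $0<l<k$.

Now write $f(X)=\prod_{p\ne i,j}(1-s^{a_p}X)=\sum_{l=0}^nf_lX^l$. Here $f_0=1$
and $f_n=s^{A-a_i-a_j}$. Since $f(s^{-a_p})=0$ for $p\ne i,j$,
\[
\theta_{ij}+\theta_{ji}=\sum_p\frac{f(s^{-a_p})}{E_p}
=\sum_{l=0}^nf_l\chi_l=1+\eps s^{A-a_i-a_j}.
\]
Finally, $\psi_i=(s^{a_i}-s^{a_j})\theta_{ij}$. Multiplying \eqref{theta} by
$s^{a_i}-s^{a_j}$ shows that $\psi_i-s^{a_i}+\eps s^{A-a_i}$ is the same for
$i$ and for $j$.
\end{proof}

\begin{lemma}\label{Nzero}
We have $\eps=1$ and $N=0$. If $a_m=a_{m'}$, then also $A=2a_m$, and
$B_i=C_i=1$ for $i=m,m'$.
\end{lemma}

\begin{proof}
Suppose first that $a_m=a_{m'}$. Then \eqref{theta} reads
\[
B_m(1/s)C_m(s)+B_{m'}(1/s)C_{m'}(s)=1+\eps s^{A-2a_m}.
\]
Each of the four polynomials on the left is a quotient of $m$ factors by $m$
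factors, so it is monic, and it has constant term $1$. Hence each summand tends
to $1$ or to $+\infty$, both as $s\to0$ and as $s\to\infty$. The right side
must then have limit at least $2$ at both ends. So $\eps=1$ and $A=2a_m$. All
the limits on the left are now $1$, so the four polynomials equal $1$. Since
$\psi_m=0$, equation \eqref{psiN} gives $N=0$.

Now let the levels be distinct, and suppose that $(\eps,N)\ne(1,0)$. We claim
that, after possibly reversing the action, $N$ is nonzero and its lowest term
$\nu s^e$ satisfies
\begin{equation}\label{low}
\nu<0,\qquad\text{and}\qquad e<A-e\ \text{ if }\eps=1 .
\end{equation}
If $\eps=0$, then $N=s^{a_n}(B_n(1/s)-1)$. The polynomial $B_n$ is a quotient
of $n+1$ factors by $n$ factors, so its leading coefficient is $-1$, and
$\nu=-1$. If $\eps=1$, then $\sum_j(a_j-a_i)-\Gamma_i=A-2a_i$. Applying
$1-s^{-r}=-s^{-r}(1-s^r)$ to the $2n+1$ factors of $\psi_i$ gives
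$\psi_i(1/s)=-s^{-A}\psi_i(s)$. By \eqref{psiN}, $N(1/s)=-s^{-A}N(s)$. So the
highest term of $N$ is $-\nu s^{A-e}$, and $e<A-e$. Reversing the action
replaces $N(s)$ by $N(1/s)$, and so changes the sign of $\nu$. This proves the
claim.

Consider \eqref{psiN} at the minimum $P_0$:
\[
s^{a_0}\big(C_0(s)-1\big)=N-\eps s^{A-a_0}.
\]
All exponents on the left exceed $a_0$, and $s^e$ has a negative coefficient on
the right. So $e>a_0$. If $\eps=1$, it follows that $A-a_0>A-e>e$. Thus in
either case the lowest term on the right is $\nu s^e$.

Write $C_0=\prod_{r\ge1}(1-s^r)^{\mu_r}$. Here $\mu_r$ is the number of $j$
with $a_j=a_0+r$, which is $0$ or $1$, minus the multiplicity of the weight $r$
at $P_0$. By \eqref{first}, $\mu_{e-a_0}=-\nu>0$. Therefore $\nu=-1$, and
$e=a_j$ for some $j$.

For this $j$, equation \eqref{psiN} becomes
\[
\psi_j=(N+s^e)-\eps s^{A-e},
\]
in which every exponent exceeds $e=a_j$. But by \eqref{psiBC}, $\psi_j$ has a
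nonzero term with exponent $a_j-\deg B_j\le a_j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By Lemma~\ref{Nzero}, $k=n$. If $P_i$ is alone on its level, then \eqref{psiBC}
and \eqref{psiN} give
\[
B_i(1/s)\,C_i(s)=1-s^{A-2a_i}.
\]
The left side is nonzero, with lowest exponent $-\deg B_i$ and highest exponent
$\deg C_i$. So either $A>2a_i$, $B_i=1$ and $C_i=1-s^{A-2a_i}$, or $A<2a_i$,
$C_i=1$ and $B_i=1-s^{2a_i-A}$. By \eqref{first}, we get an equality of
multisets
\[
\{a_j-a_i\}_{j\ne i}=\{\text{weights at }P_i\}\sqcup\{A-2a_i\}.
\]
By Lemma~\ref{Nzero}, this also holds for $i=m,m'$ when $a_m=a_{m'}$.

In particular, $a\mapsto A-a$ maps the set of levels to itself. It reverses the
order, so $A-a_i=a_{\bar\imath}$. The weights at $P_i$ are therefore
$\{a_j-a_i\}_{j\ne i,\bar\imath}$. Take $b_i=a_i-A/2$ and $\xt=\ut+(A/2)t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
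The differences $a_i-a_j$ are integers by (F2). Suppose that
$c_1(M)=n[\omega]$. By Proposition~\ref{main}, $a_0+a_n=a_1+a_{n-1}$, and the
weights at $P_i$ are $\{a_j-a_i\}_{j\ne i,\bar\imath}$. So (W) holds, and so
does (S) if $n=2$.

Conversely, suppose that (W) holds. If $n>2$, then $c_1(M)=n[\omega]$ by
Propositions~\ref{large} and~\ref{main}. If $n=2$ and (S) holds, then $q=g$ in
Proposition~\ref{four}, so $M$ is standard with class $[\omega]$. Since
$\Gamma_i=-2b_i$ for all $i$, (F1) gives $c_1^{S^1}(M)=2\xt$, and so
$c_1(M)=2[\omega]$.
\end{proof}

\section{From the weights to the ring and the Chern class --- proof of
Theorem~\ref{rigid}}\label{sec:ring}

The weights give the Chern class and the volume, and Poincar\'e duality does
the rest.

\begin{proposition}\label{ring}
Suppose that $M$ is standard with class $x$. Then
\begin{equation}\label{chern}
c(M)=\frac{(1+x)^{n+2}}{1+2x},\qquad\int_Mx^n=2,
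\end{equation}
and there is a ring isomorphism $H^*(M;\Z)\cong H^*(\Gt_2(\R^{n+2});\Z)$ that
takes $x$ to the hyperplane class.
\end{proposition}

\begin{proof}
By \eqref{std}, the classes $(1+2\xt)\,c^{S^1}(M)$ and
$\prod_{j\in I}(1+\xt+b_jt)$ agree at every fixed point. They are equal by
(F1). Since $H^*(M;\Z)$ has no torsion, the formula for $c(M)$ follows. The
class $\prod_{j\ne0,n}(\xt+b_jt)$ extends $x^n$. It restricts to $\prod_w(wt)$
at $P_0$ and at $P_n$, and to zero at the other fixed points. So $\int_Mx^n=2$
by (F4).

Let $i<m$, and write $x^i=d\alpha$, where $\alpha$ generates $H^{2i}(M;\Z)$.
Then $2=d^2\int_M\alpha^2x^{n-2i}$, so $d=\pm1$. Thus $x^i$ generates
$H^{2i}(M;\Z)$. By Poincar\'e duality, $x^{n-i}$ is twice a generator of
$H^{2n-2i}(M;\Z)$.

On the rank two lattice $H^n(M;\Z)$, the intersection form
$\langle\ ,\ \rangle$ is unimodular. The class $h=x^m$ has
$\langle h,h\rangle=2$, so it is primitive and belongs to a basis $h,y$. The
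determinant $2\langle y,y\rangle-\langle h,y\rangle^2$ is $\pm1$, so
$\langle h,y\rangle$ is odd. After adding a multiple of $h$ to $y$, we have
$\langle h,y\rangle=1$, and then $\delta=\langle y,y\rangle$ is $0$ or $1$. Put
$z=h-y$. Then $y,z$ is a basis, and
\[
x^m=y+z,\qquad xy=xz=\tfrac12x^{m+1},\qquad
y^2=z^2=\tfrac{\delta}{2}\,x^n,\qquad yz=\tfrac{1-\delta}{2}\,x^n .
\]
The second relation is checked by pairing with $x^{m-1}$. So the ring, together
with the class $x$, is determined by $n$ and $\delta$. The signature of $M$ is
$2\delta$.

All of this applies also to the quadric, which is standard. By \eqref{chern},
$M$ and the quadric have the same Chern numbers. By Hirzebruch's signature
theorem \cite{Hi}, they have the same signature, and hence the same $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Lemma~\ref{order}, $n$ is even and at least $2$. If $[\omega]$ is integral
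and (W) holds, then $M$ is standard, by Proposition~\ref{four} when $n=2$ and
by Propositions~\ref{large} and~\ref{main} when $n>2$. This proves (3).
Proposition~\ref{ring} gives (1). It also gives (2), because \eqref{chern}
holds both on $M$ and on the quadric.
\end{proof}

\end{document}
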